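\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bof}{\mathbb F}
\newcommand{\tr}{\tilde{\br}}
\newcommand{\tc}{\tilde{\bc}}
\newcommand{\co}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\et}{\mathrm{et}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ord}{ord}
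\DeclareMathOperator{\coker}{coker}

\title{On the Weil-\'etale topos of singular arithmetic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flach and Morin related their Weil-\'etale topos to $\zeta(X,s)$ at $s=0$ for regular schemes $X$ proper over $\bz$. We give necessary and sufficient conditions for their conclusions to hold for an arbitrary proper $X$, and verify them for splinters, for schemes with rational singularities, and for finite quotients of these. We also construct a refined topos whose cohomology gives the vanishing order for every arithmetic scheme, at $s=0$ and throughout the left half plane. In characteristic $0$ the statements on vanishing orders assume, like those of Flach and Morin, meromorphic continuation and the functional equation for Hasse--Weil L-functions. Resolution of singularities is used only over $\bq$.
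\end{abstract}

\maketitle

\section{Introduction}

Lichtenbaum \cite{Li2} has proposed that the behaviour at $s=0$ of the Zeta-function of an arithmetic scheme $X$ (a separated scheme of finite type over $\bz$) is governed by Weil-\'etale cohomology. With the labels of \cite{FM}, the expected properties are these.
\begin{itemize}
\item[a)] The real vector space $\bigoplus_iH^i_c(X_W,\tr)$ has finite dimension, and its Euler characteristic is zero.
\item[b)] $\zeta(X,s)$ continues meromorphically to $s=0$, where its order is
\[\chi'(X_W,\tr):=\sum_i(-1)^i\,i\,\dim_\br H^i_c(X_W,\tr).\]
\item[c)] Cup product with a canonical class $\theta\in H^1(X_W,\tr)$ makes $H^*_c(X_W,\tr)$ an exact complex.
\item[d)] The group $\bigoplus_iH^i_c(X_W,\bz)$ is finitely generated.
\item[e)] The map $H^*_c(X_W,\bz)\otimes\br\to H^*_c(X_W,\tr)$ is bijective.
\item[f)] The determinant of $H^*_c(X_W,\bz)$, trivialized over $\br$ by c) and e), gives the leading coefficient $\zeta^*(X,0)$ up to sign.
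\end{itemize}

For $X$ proper over $S=\Spec(\bz)$, Flach and Morin define a topos
\[\ov X_W=\ov X_\et\times_{\ov S_\et}\ov S_W.\]
Their main theorem \cite[Thm.~1.1]{FM} concerns regular $X$. It gives a)--f) in characteristic $p$, where one recovers the groups of Lichtenbaum \cite{Li1} and Geisser \cite{Ge1}. For flat $X$ it gives a)--c), provided the L-functions of $X_\bq$ have the expected analytic properties.

For general varieties over finite fields Geisser \cite{Ge2} showed that the \'etale topology has to be refined, and obtained a)--f) assuming resolution of singularities. Accordingly, Flach and Morin expect their topos to be adequate only for regular schemes, and expect any extension to need resolution \cite[\S9.3.4]{FM}. Subsequent work constructs complexes with $\bz$-coefficients rather than topoi, assuming finite generation of motivic cohomology. See \cite{Mo,FM2} for regular schemes and \cite{Bes} for general schemes at negative integers. For number fields, Clausen \cite{Cl} has recently refined the Weil group itself.

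In this article we remove the regularity assumption. Let $H^*_h$ denote cohomology for the topology of proper surjections. For proper $X$ there is a natural map of finite dimensional vector spaces
\[c_X:H^*(X_\et,\bq)\longrightarrow H^*_h(X,\bq).\]
We write $\chi_\et(X)$ and $\chi_h(X)$ for the Euler characteristics of its source and target. Our analytic hypothesis involves only the generic fibre.
\begin{itemize}
\item[(H)] In the Grothendieck group of $\bq$-varieties, $[X_\bq]=\sum_jn_j[V_j]$ with $V_j$ smooth, proper and connected, and all $L(h^i(V_j),s)$ have the meromorphic continuation and functional equation stated in \cite[\S9.1]{FM}.
\end{itemize}
By Hironaka's theorem (H) is a case of the Hasse--Weil conjecture. It is vacuous if $X_\bq=\emptyset$. If $X_\bq$ is smooth and proper, it follows from the hypothesis of Flach and Morin.

\begin{theorem}\label{A}
Let $X$ be any scheme proper over $\bz$.
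\begin{itemize}
\item[i)] Properties a) and c) hold for $X_W$.
\item[ii)] Under \textup{(H)} the function $\zeta(X,s)$ is meromorphic and
\[\ord_{s=0}\zeta(X,s)-\chi'(X_W,\tr)=\chi_\et(X)-\chi_h(X).\]
Thus b) holds if and only if $\chi_\et(X)=\chi_h(X)$.
\item[iii)] All of a)--f) hold if and only if $X_\bq=\emptyset$ and $c_X$ is bijective.
\end{itemize}
\end{theorem}

The conditions on $c_X$ hold far beyond the regular case. We say that a normal scheme $X$ has \emph{rational singularities} if $Rg_*\co_Y=\co_X$ for some proper birational $g:Y\to X$ with $Y$ regular. Let $\co_X^+$ be the absolute integral closure of $\co_X$. We call a normal $X$ \emph{$+$-rational} if the maps $H^j_x(\co_X)\to H^j_x(\co_X^+)$ are injective for all $j$ and all points $x$ of positive residue characteristic (compare \cite{MS}).

This second class contains the $F$-rational varieties. It also contains all \emph{splinters}, the schemes whose local rings are direct summands of all their finite extensions. Regular schemes are splinters by \cite{An}.

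\begin{theorem}\label{B}
Let $X$ be proper over $\bz$. Suppose that $X$ is $+$-rational, or has rational singularities, or is the quotient of such a scheme by a finite group. Then $c_X$ is bijective. Consequently a)--f) hold for $X_W$ in characteristic $p$, and a)--c) hold under \textup{(H)} in general.
\end{theorem}

Normality alone is not enough (see \ref{rems}). To treat all schemes we glue the topoi $\ov Y_W$ of all regular proper $Y$ into a single topos. Its relative cohomology groups define $H^i_c(X_{Wr},-)$ for every arithmetic scheme $X$. For $\rho\in\bc$ let $\tc(\rho)$ be the pull-back from $B_\br$ of the character $t\mapsto e^{\rho t}$.

\begin{theorem}\label{C}
Let $X$ be any arithmetic scheme.
\begin{itemize}
\item[i)] If $X$ is regular and proper, the groups $H^i_c(X_{Wr},-)$ are those of Flach and Morin.
\item[ii)] Properties a) and c) hold for $X_{Wr}$, and b) holds under \textup{(H)}.
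\item[iii)] Let $\Re(\rho)\le0$ and $\rho\ne-1,-2,\dots$. Then a) and c) hold with coefficients $\tc(\rho)$, and under \textup{(H)}
\[\ord_{s=\rho}\zeta(X,s)=\sum_i(-1)^i\,i\,\dim_\bc H^i_c(X_{Wr},\tc(\rho)).\]
\end{itemize}
\end{theorem}

Part ii) applied to $X\times\mathbb A^n$ gives the order at $s=-n$. So the whole divisor of $\zeta(X,s)$ in $\Re(s)\le0$ is accounted for.

We fall short of Lichtenbaum's full conjecture in two respects. We do not remove (H), and we do not construct a topos satisfying d)--f) in characteristic $0$.

The paper is organized as follows. Section \ref{prel} treats finite morphisms and hypercoverings, and section \ref{real} proves Theorem \ref{A} i). Section \ref{hcoh} computes $H^*_h$ from the weight zero part of $l$-adic cohomology. Here we follow the use of hypercoverings by Deligne \cite{De} and Gillet--Soul\'e \cite{GS}, and the essential input is the invariant cycle theorem of \cite[\S10]{FM}. The refined topos, suggested by \cite{Ge2}, is defined in section \ref{wr}. Section \ref{zeta} completes the proofs of Theorems \ref{A} and \ref{C}.

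Theorem \ref{B} is proved in section \ref{sing}, using theorems of Berkovich \cite{Ber} and Bhatt \cite{Bh2}. The idea of splitting Witt vector cohomology goes back to Blickle--Esnault \cite{BE} and Chatzistamatiou--R\"ulling \cite{CR}, and that of using $p$-adic Hodge theory on a regular model to \cite{BER}; see also \cite{Wu}. In characteristic $p$ a local form of the vanishing we need, the $\bq_p$-rationality of $F$-rational singularities, is due to Baudin \cite{Ba}. For the analogue over $\bc$ see \cite{ABW}.

\section{Preliminaries}\label{prel}

Numbered references to \cite{FM} are to its arXiv version of October 2010. We put $X_p=X\otimes\bof_p$ and $X_\infty=X(\bc)/G_\br$. The letter $\gamma$ denotes the projection $\ov X_W\to\ov X_\et$. The letter $\phi$ denotes the open complement of the archimedean fibre in either topos, so that $H^i_c(X_W,\A)=H^i(\ov X_W,\phi_!\A)$ for proper $X$. We write $I_p\subset G_p$ for inertia and decomposition groups, and $\Fr$ for a geometric Frobenius.

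\subsection{Finite morphisms}

\begin{lemma}\label{finite}
Let $\nu:X'\to X$ be a finite morphism of arithmetic schemes and $h:\E\to\ov X_\et$ a morphism of topoi. Let $\nu_\E:\ov{X'}_\et\times_{\ov X_\et}\E\to\E$ be the projection. For every abelian sheaf $\A$ on $\E$ there is a natural isomorphism
\[\A\otimes h^*\nu_*\bz\cong R\nu_{\E*}\nu_\E^*\A.\]
\end{lemma}

\begin{proof}
For a Boolean ring $\B$ in a topos $\E$, let $\pi:\Sp(\B)\to\E$ be its spectrum \cite{Ha}. It classifies homomorphisms $\B\to\bz/2$, so its formation commutes with base change. An object of $\Sp(\B)$ is a presheaf $\F$ on pairs $(V,b)$, with $V\in\E$ and $b\in\B(V)$, which is a sheaf in $V$ and takes finite partitions of $b$ to products. One has $\pi_*\F=\F(-,1)$. The condition on partitions is preserved by presheaf cokernels and by sheafification in $V$. Hence $\pi_*$ is exact on abelian sheaves.

Let $\mathcal C_b$ be the abelian sheaf on $\E/V$ generated by symbols $[b']$ for $b'\le b$, subject to additivity in partitions. Then $(V,b)\mapsto\Gamma(V,\A\otimes\mathcal C_b)$ has the universal property of $\pi^*\A$. So $R\pi_*\pi^*\A=\A\otimes\mathcal C_1$, and $\mathcal C_1=\pi_*\bz$ commutes with inverse images. It therefore suffices to show that the canonical morphism
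\[\kappa:\ov{X'}_\et\to\Sp(\nu_*\bz/2)\]
is an equivalence.

The topos $\ov X_\et$ has enough points, namely the geometric points of $X$ and the points of $X_\infty$. Let $x$ be one of them. The limit of the schemes underlying the neighbourhoods of $x$ is a henselian local scheme. Its residue field is separably closed, or real closed if $x\in X(\br)$. Its pull-back to $X'$ is the disjoint union of the corresponding local schemes of the finitely many points $y$ above $x$. Moreover $X'_\infty\to X_\infty$ is a closed map with finite fibres.

Two things follow. First, $(\nu_*\bz/2)_x$ is the ring of functions on the set of these $y$. Second, the open and closed parts through $y$ of the $\nu^{-1}V$, for $V$ a neighbourhood of $x$, are cofinal among the neighbourhoods of $y$. By the first statement the points $\kappa(y)$ are conservative, so $\kappa^*$ is conservative. By the second, $\kappa^*\kappa_*\to\mathrm{id}$ is bijective on all stalks. Hence $\kappa$ is an equivalence.
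\end{proof}

\subsection{Regular hypercoverings}
Give the category of proper $\bz$-schemes the topology whose coverings are the finite jointly surjective families. Write $R\Gamma_h$ for its cohomology, and let $\R$ be the full subcategory of regular schemes.

By de Jong \cite{dJ1} every proper $P$ is covered by an object of $\R$, so the two categories have the same sheaves. Moreover $P$ has a \emph{regular hypercovering} $Y_\bullet\to P$, that is, a proper hypercovering with terms in $\R$. One may prescribe $Y_0$, and every morphism lifts to suitable regular hypercoverings \cite[\S6.2]{De}.

Let $K$ be a bounded below complex of presheaves on $\R$ which takes finite disjoint unions to products. We say that $K$ \emph{has descent} if $K(Y)\to\Tot K(Y_\bullet)$ is a quasi-isomorphism for all regular hypercoverings of all $Y\in\R$.

\begin{lemma}\label{descent}
If $K$ has descent, then for every proper $P$ and every regular hypercovering $Y_\bullet\to P$,
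\[R\Gamma_h(P,K)\cong R\varprojlim_{Y\in\R/P}K(Y)\cong\Tot K(Y_\bullet).\]
\end{lemma}

\begin{proof}
Let $K\to I$ be an injective resolution of the sheafification of $K$. Injective sheaves are injective presheaves and are acyclic for hypercoverings. So the lemma holds for $I$, with all three terms equal to $I(P)$.

The cone $C$ of $K\to I$ has descent and is locally acyclic. Suppose that $n$ is minimal with $H^n(C(Y))\neq0$ for some $Y\in\R$. A nonzero class dies on some regular covering $Y_0\to Y$. But descent and the minimality of $n$ make $H^n(C(Y))\to H^n(C(Y_0))$ injective. This contradiction shows that $C$ is acyclic.
\end{proof}

We need two formal properties of this topology. Let $P'\to P$ be an isomorphism outside a closed subscheme $Z\subset P$ with preimage $Z'$. A map from an integral proper scheme to $P$ either factors through $Z$ or, after a modification, lifts uniquely to $P'$. As in \cite[\S3]{Ge2}, this gives an exact sequence of free abelian sheaves
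\begin{equation}\label{blow}
0\to\bz_h(Z')\to\bz_h(Z)\oplus\bz_h(P')\to\bz_h(P)\to0.
\end{equation}
Next, let a finite group $G$ act on $P'$ over $P$, with $P'\to P$ and $G\times P'\to P'\times_PP'$ surjective. Then $P=P'/G$ as sheaves, so
\begin{equation}\label{quot}
H^*_h(P,\bq)=H^*_h(P',\bq)^G.
\end{equation}

\section{Compact support cohomology of $X_W$ with $\tr$-coefficients}\label{real}

The class $\theta$ is the pull-back of the identity in $H^1(B_\br,\tr)=\Hom_{cont}(\br,\br)$. It has square zero.

\begin{theorem}\label{rgamma}
For every proper $X$ the map
\[(1,\theta):\phi_!\br\oplus\phi_!\br[-1]\longrightarrow R\gamma_*\phi_!\tr\]
is an isomorphism. Moreover $H^*(\ov X_\et,\br)=H^*(X_\et,\br)$, and this space has finite total dimension.
\end{theorem}

\begin{proof}
We may assume $X$ reduced. Suppose first that $X$ is normal and connected. Then both cohomologies in the second statement are $\br$ in degree $0$, by the proof of \cite[Prop.~4.3]{FM}. If $X$ is flat, the first statement is \cite[Thm.~8.1]{FM}.

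If $X$ has characteristic $p$, the $\tr$-cohomology of an \'etale $X$-scheme is its Weil-\'etale cohomology with coefficients $\br$ in the sense of \cite{Li1}, by \cite[\S3]{FM}. Also $\theta=\log(p)e$, where $e$ generates $H^1(W_{\bof_p},\bz)$. So the first statement is \cite[Cor.~5.2]{Ge1}.

In general we use induction on the dimension. Let $\nu:X'\to X$ be the normalization. Let $i:Z\to X$ be a nowhere dense closed subscheme outside which $\nu$ is an isomorphism, and let $\nu':Z\times_XX'\to X$ be the projection. On stalks one checks that
\[0\to\bz\to\nu_*\bz\oplus i_*\bz\to\nu'_*\bz\to0\]
is an exact sequence of flat sheaves on $\ov X_\et$. Tensor it with $\phi_!\br$. Also pull it back to $\ov X_W$, tensor with $\phi_!\tr$ and apply $R\gamma_*$. By Lemma \ref{finite}, $(1,\theta)$ is then a morphism of triangles whose other two components are the direct images of the maps $(1,\theta)$ for $X'\amalg Z$ and for $Z\times_XX'$. These are isomorphisms by the normal case and by induction. The same sequence tensored with $\br$ proves the second statement.
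\end{proof}

\begin{proof}[Proof of Theorem \ref{A} i)]
Put $D^i=H^i(\ov X_\et,\phi_!\br)$. These spaces lie in a long exact sequence with $H^*(X_\et,\br)$ and $H^*(X_\infty,\br)$, so they have finite total dimension. By Theorem \ref{rgamma},
\[H^i_c(X_W,\tr)=D^i\oplus\theta D^{i-1}.\]
This gives a) and c). It also gives
\begin{equation}\label{chiW}
\chi'(X_W,\tr)=-\sum_i(-1)^i\dim D^i=\chi(X_\infty)-\chi_\et(X).\qedhere
\end{equation}
\end{proof}

\section{The $h$-cohomology and weight zero}\label{hcoh}

Let $l\ne p$. For an $l$-adic representation $V$ of $G_p$, let $W_0V$ be the part on which the eigenvalues of $\Fr$ are Weil numbers of weight $0$. Let $V^{(1)}$ be the generalized eigenspace for the eigenvalue $1$. We use two results of Flach and Morin.
\begin{itemize}
\item[(W)] On the $l$-adic cohomology of any variety over $\bq_p$, with or without compact support, the eigenvalues of $\Fr$ are Weil numbers of weight $\ge0$ \cite[Lemma 12]{FM}.
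\item[(I)] For $Y$ regular, proper and flat over $\bz$, the specialization map
\[W_0H^i(Y_{\bar\bof_p},\bq_l)\to W_0H^i(Y_{\bar\bq},\bq_l)^{I_p}\]
is bijective \cite[Thm.~10.1 b)]{FM}.
\end{itemize}
If $V$ has weights $\ge0$, then $H^1(I_p,V)=V_{I_p}(-1)$ has weights $\ge2$. Hence $V\mapsto W_0V^{I_p}$ is exact on such representations.

For $Y\in\R$ let $Y^{(p)}$ be the union of its components of characteristic $p$. Define presheaves on $\R$ by
\[\Q(Y)=\bq^{\pi_0(Y)},\qquad\Q_0(Y)=\bq^{\pi_0(Y_\bq)},\qquad\Q_p(Y)=\bq^{\pi_0(Y^{(p)}\otimes\bar\bof_p)}.\]
The restriction maps of $\Q_p$ are pull-back, extended by zero on components which map to a flat component. Frobenius acts on $\Q_p(Y)$ with finite order, and there is an exact sequence
\begin{equation}\label{QQ}
0\to\bigoplus_p\Q_p^{\Fr}\to\Q\to\Q_0\to0.
\end{equation}
For a regular hypercovering $Y_\bullet\to P$ and $v=0$ or $p$, put $A^i_v(P)=H^i(\Q_v(Y_\bullet))$.

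\begin{prop}\label{weight}
The following statements hold functorially in the proper scheme $P$.
\begin{itemize}
\item[i)] $A^i_0(P)\otimes\bq_l\cong H^i(P_{\bar\bq},\bq_l)^{G_\bq}$. The dimension of this space is the multiplicity of the trivial representation as a composition factor of $H^i(P_{\bar\bq},\bq_l)$.
\item[ii)] For $l\ne p$ there is an $\Fr$-equivariant long exact sequence
\[\cdots\to A^i_p(P)\otimes\bq_l\to W_0H^i(P_{\bar\bof_p},\bq_l)\to W_0H^i(P_{\bar\bq},\bq_l)^{I_p}\to\cdots.\]
For almost all $p$ one has $A^*_p(P)=0$.
\item[iii)] The presheaves $\Q$, $\Q_0$ and $\Q_p$ have descent, and there is a long exact sequence
\[\cdots\to\bigoplus_pA^i_p(P)^{\Fr}\to H^i_h(P,\bq)\to A^i_0(P)\to\cdots.\]
In particular $H^*_h(P,\bq)$ has finite total dimension, and it is concentrated in degree $0$ if $P$ is regular.
\end{itemize}
\end{prop}

\begin{proof}
i) Consider the descent spectral sequence
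\[E_1^{a,b}=H^b(Y_{a,\bar\bq},\bq_l)\Rightarrow H^{a+b}(P_{\bar\bq},\bq_l).\]
The terms with $b=0$ are permutation representations of $G_\bq$. Those with $b>0$ are pure of weight $b$ at almost all primes. So $E_2^{i,0}$ injects into $H^i(P_{\bar\bq},\bq_l)$, and the cokernel has no trivial composition factor. Finally $(E_2^{i,0})^{G_\bq}=A^i_0(P)\otimes\bq_l$.

ii) Let $T^i(P)$ be the $\bq_l$-cohomology of $P\otimes\bz_p^{ur}$ with supports in the special fibre. By (W) and Hochschild--Serre,
\[W_0H^i(P\otimes\bq_p^{ur},\bq_l)=W_0H^i(P_{\bar\bq},\bq_l)^{I_p}.\]
So localization and proper base change give the asserted sequence, with $W_0T^i(P)$ in place of $A^i_p(P)\otimes\bq_l$.

For a flat $Y\in\R$ we get $W_0T^*(Y)=0$ from (I). For $Y\in\R$ of characteristic $p$, the Weil conjectures give $W_0T^*(Y)=\Q_p(Y)\otimes\bq_l$ in degree $0$. Now apply the exact functor $W_0$ to the descent spectral sequence $T^b(Y_a)\Rightarrow T^{a+b}(P)$. Only the row $b=0$ survives, whence $W_0T^i(P)=A^i_p(P)\otimes\bq_l$.

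For a fixed $l$, the higher direct images of $\bq_l$ are lisse on a dense open subset of $S$. This gives the last assertion.

iii) If $P$ is regular, i) and the computation just made show that $\Q_v(P)\to\Q_v(Y_\bullet)$ is a quasi-isomorphism. So the $\Q_v$ have descent, and so does $\Q$ by \eqref{QQ}. The sheafification of $\Q$ is the constant sheaf. It remains to apply Lemma \ref{descent} and \eqref{QQ}.
\end{proof}

A normal scheme has no higher \'etale cohomology with coefficients $\bq$. The map of the introduction is
\[c_X:H^*(X_\et,\bq)\to H^*(Y_{\bullet,\et},\bq)=H^*(\Q(Y_\bullet))=H^*_h(X,\bq).\]
For normal $X$ it is bijective if and only if $H^i_h(X,\bq)=0$ for $i>0$. Applying Proposition \ref{weight} to $P_p$, we also obtain
\begin{equation}\label{fibre}
H^i_h(P_p,\bq)\otimes\bq_l\cong H^i(P_{\bar\bof_p},\bq_l)^{(1)}\qquad(l\ne p).
\end{equation}

\section{The definition of $\ov X_{Wr}$}\label{wr}

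\begin{definition}
Let $\mathbf W$ be the total topos \cite[VI, \S7.4]{SGA4} of the diagram $Y\mapsto\ov Y_W$ on $\R$. An object is a family $\F_Y\in\ov Y_W$ together with transitive maps $u_W^*\F_Y\to\F_{Y'}$ for $u:Y'\to Y$. For proper $P$ put $\ov P_{Wr}=\mathbf W/h_P$, where $h_P$ has the constant components $\Hom(Y,P)$.

Let $X$ be an arithmetic scheme, and let $P$ be a compactification of $X$ with boundary $Z$. For a sheaf $\A$ pulled back from $S_W$, define $R\Gamma_c(X_{Wr},\A)$ as the mapping fibre of
\[R\Gamma(\ov P_{Wr},\phi_!\A)\to R\Gamma(\ov Z_{Wr},\phi_!\A).\]
\end{definition}

Sections over the components define a morphism $\varpi$ from $\mathbf W$ to the topos of presheaves on $\R$. Restriction to a component has an exact left adjoint, so derived direct images are computed componentwise. Thus
\[(R\varpi_*\F)(Y)=R\Gamma(\ov Y_W,\F_Y),\qquad R\Gamma(\ov P_{Wr},\F)=R\varprojlim_{\R/P}R\varpi_*\F.\]
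If $P$ is regular, then $\R/P$ has a final object. This proves Theorem \ref{C} i).

Let $a_p(\rho)$ be the alternating sum of the multiplicities of the eigenvalue $p^\rho$ on the $A^i_p(P)$, minus the same sum for $Z$. Frobenius acts with finite order on these $\bq$-vector spaces, so $a_p(\rho)=a_p(-\rho)$.

\begin{prop}\label{refined}
For $\A=\tr$ or $\tc(\rho)$, the groups $H^i_c(X_{Wr},\A)$ are independent of $P$ and satisfy a) and c). Moreover
\begin{align*}
\chi'(X_{Wr},\tr)&=\chi_c(X_\infty)-\chi_h(P)+\chi_h(Z),\\
\chi'(X_{Wr},\tc(\rho))&=-\sum_pa_p(\rho)\qquad(\rho\ne0).
\end{align*}
\end{prop}

\begin{proof}
We claim that $(1,\theta)$ gives an isomorphism $K\oplus K[-1]\cong R\varpi_*\phi_!\A$, for a complex $K$ which has descent.

For $\A=\tr$, apply Theorem \ref{rgamma} to the morphism from $\mathbf W$ to the total topos of the $\ov Y_\et$. This gives the claim, with $K(Y)$ the mapping fibre of $\Q(Y)\otimes\br\to R\Gamma(Y_\infty,\br)$. The first term has descent by Proposition \ref{weight}. For the second, use proper descent for complex points and take $G_\br$-invariants. By Lemma \ref{descent} this also shows that the second term has the value $R\Gamma(P_\infty,\br)$ on $P$. The case $\tc(0)$ follows by extension of scalars.

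Now let $\rho\ne0$, and let $Y\in\R$ be flat and connected. For $j:B_{W_{K(Y)}}\to\ov Y_W$ and $q:B_{W_{K(Y)}}\to B_\br$ one has $Rj_*\tr=\tr$ and $Rq_*\tr=\tr$ \cite[\S7]{FM}. Since $\tc(\rho)$ is locally free over $\tr$, it follows that
\[H^*(\ov Y_W,\tc(\rho))=H^*(B_\br,\tc(\rho)).\]
This vanishes, because a central element $t\in\br$ acts on it both trivially and by $e^{\rho t}$. For the same reason $\tc(\rho)$ has no cohomology on $Y_{\infty,W}=Sh(Y_\infty)\times B_\br$.

If $Y$ has characteristic $p$, the cohomology of $\tc(\rho)$ is that of $W_{\bof_p}$ acting on the twist of $\Q_p(Y)\otimes\bc$ by $p^\rho$. This action is semisimple. So the claim holds with $K$ the sum over $p$ of the $p^{\pm\rho}$-eigenspaces of $\Q_p\otimes\bc$, the sign depending on normalizations. This $K$ has descent by Proposition \ref{weight}.

In both cases Lemma \ref{descent} gives $H^i_c(X_{Wr},\A)=D^i\oplus\theta D^{i-1}$, where $D^*$ is the cohomology of the mapping fibre of $R\Gamma_h(P,K)\to R\Gamma_h(Z,K)$. Any two compactifications are dominated by a third, so \eqref{blow} shows that $D^*$ is independent of $P$. It has finite total dimension by Proposition \ref{weight}. Now a), c) and the two formulae follow as in \eqref{chiW}.
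\end{proof}

\section{Relationship to the Zeta-function}\label{zeta}

\subsection{Vanishing orders}
Put $L(V,s)=\prod_iL(h^i(V),s)^{(-1)^i}$. Its Euler factor at $p$ is formed with some prime $l\ne p$ and some embedding $\bar\bq_l\subset\bc$.

\begin{proof}[Proof of Theorem \ref{C} ii), iii) and Theorem \ref{A} ii)]
Assume (H). The relation $[X_\bq]=\sum n_j[V_j]$ spreads out over a dense open subset of $S$. Hence
\[\zeta(X,s)=\prod_jL(V_j,s)^{n_j}\prod_pE_p(s),\qquad E_p(s)=\zeta(X_p,s)\prod_jL_p(V_j,s)^{-n_j},\]
with $E_p=1$ for almost all $p$. In particular $\zeta(X,s)$ is meromorphic.

Let $\Re(\rho)\le0$. The order of $E_p$ at $\rho$ involves only the eigenvalue $p^\rho$, hence only weight $0$. The functor $W_0(-)^{I_p}$ is exact, and $\sum_i(-1)^i[H^i_c(X_{\bar\bq},\bq_l)]$ depends only on $[X_\bq]$. So $-\ord_\rho E_p$ is the multiplicity of $p^\rho$ in
\[\sum_i(-1)^i\bigl([W_0H^i_c(X_{\bar\bof_p},\bq_l)]-[W_0H^i_c(X_{\bar\bq},\bq_l)^{I_p}]\bigr).\]
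By Proposition \ref{weight} ii), applied to $P$ and $Z$, this multiplicity is $a_p(\rho)$. Therefore
\begin{equation}\label{order}
\ord_\rho\zeta(X,s)=\sum_jn_j\ord_\rho L(V_j,s)-\sum_pa_p(\rho).
\end{equation}

Let $\rho=0$. By \cite[Lemma 10]{FM}, $\ord_0L(V_j,s)=\chi(V_{j,\infty})-1$. We have $\sum n_j\chi(V_{j,\infty})=\chi_c(X_\infty)$. Also $\sum n_j$ is the multiplicity of the trivial representation in $\sum(-1)^i[H^i_c(X_{\bar\bq},\bq_l)]$. So Proposition \ref{weight} i) and iii) turn \eqref{order} into
\[\ord_{s=0}\zeta(X,s)=\chi_c(X_\infty)-\chi_h(P)+\chi_h(Z).\]
With Proposition \ref{refined} this proves Theorem \ref{C} ii). For $X=P$, together with \eqref{chiW}, it proves Theorem \ref{A} ii).

Finally let $\rho$ be a non-integer. We show that $\ord_\rho L(h^i(V),s)=0$ for $V=V_j$, of dimension $d$ say. For $i=0$ this is a classical property of Dedekind Zeta-functions. For $i>0$ the Euler product of $h^{2d-i}(V)$ converges absolutely at $d+1-\rho$. Its bad factors are finite there, since all local weights are $\le2d$ by (W) and duality. The Gamma-factors have neither zeros nor poles at non-integers, so the functional equation gives the claim. Now \eqref{order} and Proposition \ref{refined} prove Theorem \ref{C} iii).
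\end{proof}

\subsection{Cohomology with $\bz$-coefficients}

\begin{proof}[Proof of Theorem \ref{A} iii)]
Suppose that $X_\bq\ne\emptyset$. By properness there is a morphism $\Spec(\co_L)\to X$ for some number field $L$. Let $\nu:\Spec(\co_L)\to S$ be the structure map. There is a trace $\nu_*\bz\to\bz$ on $\ov S_\et$, which sends a connected component to its degree. By Lemma \ref{finite}, the kernel of the composite
\[H^4_c(S_W,\bz)\to H^4_c(X_W,\bz)\to H^4_c(\Spec(\co_L)_W,\bz)\]
is therefore killed by $[L:\bq]$. The first group has infinite rank (\cite{Fl}; see \cite[\S1 and \S9.3.1]{FM}). So d) and e) fail.

If $X_\bq=\emptyset$, we may assume that $X$ lies over $\bof_p$. Choose a regular hypercovering and consider
\[C=R\Gamma(X_W,\bz)\longrightarrow C'=R\Gamma(Y_{\bullet,W},\bz).\]
The groups $H^i(C')$ are finitely generated, because d) holds for each $Y_a$. By \cite[Cor.~5.2]{Ge1} and proper descent, both complexes reduce modulo any $m$ to $R\Gamma(X_\et,\bz/m)$. Rationally the map is $c_X\oplus e\,c_X$. So its cone is uniquely divisible, and vanishes exactly when $c_X$ is bijective. We note for later use that completing $C'$ at $p$ gives a functorial decomposition
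\begin{equation}\label{padic}
H^i(X_\et,\bq_p)=\bigl(H^i_h(X,\bq)\oplus e\,H^{i-1}_h(X,\bq)\bigr)\otimes\bq_p
\end{equation}
for every proper $X$ over $\bof_p$.

If d) holds, the cone has finitely generated cohomology, so it vanishes. Conversely, suppose that it vanishes. Then the $H^i(C)$ are finitely generated. For $i>2\dim X+1$ they vanish modulo every prime, so d) holds. Property e) is clear, a) and c) hold by part i), and b) holds by part ii).

It remains to prove f). Write $\zeta(X,s)=Z(p^{-s})$. As in the proof of \cite[Thm.~9.2]{FM}, f) says that the leading coefficient of $Z(t)$ at $t=1$ is, up to sign, the alternating product $\chi$ of the orders of the cohomology groups of $(H^*(C),\cup e)$.

Let $l$ be any prime and put $M^i=H^i(X_{\bar\bof_p},\bz_l)$. This is a finitely generated $\bz_l$-module, also for $l=p$. We have $H^i(C)\otimes\bz_l=H^i(X_\et,\bz_l)$, and up to sign $\cup e$ is the composite
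\[H^i(X_\et,\bz_l)\twoheadrightarrow(M^i)^{\Fr}\xrightarrow{\epsilon_i}(M^i)_{\Fr}\hookrightarrow H^{i+1}(X_\et,\bz_l).\]
Hence the $l$-part of $\chi$ is $\prod_i(|\ker\epsilon_i|/|\coker\epsilon_i|)^{(-1)^i}$, all these groups being finite by c). By \cite[Lemma z.4]{Ta}, the $i$-th quotient equals $|\prod_{\alpha\ne1}(1-\alpha)|_l$, where $\alpha$ runs through the eigenvalues of $\Fr$ on $M^i\otimes\bq$. So the $l$-part of $\chi$ is that of the leading coefficient of
\[Z_l(t)=\prod_i\det(1-\Fr\,t\mid M^i\otimes\bq)^{(-1)^{i+1}}.\]
For $l\ne p$ one has $Z_l=Z$. For $l=p$ the quotient $Z/Z_p$ lies in $1+pt\bz_p\langle t\rangle$ by Emerton and Kisin \cite{EK}, so it takes a unit value at $t=1$. This proves f).
\end{proof}

\subsection{Remarks}\label{rems}

\subsubsection{Unconditional cases}
Hypothesis (H) holds if $X_\bq$ is a proper Shimura curve, or a power of an elliptic curve, over a totally real field \cite[\S9.2]{FM}. Theorem \ref{C} then applies to every model of $X_\bq$, and no regular model has to be found.

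\subsubsection{Normal schemes}
The following is de Jeu's example from \cite[\S10.1]{FM}. Let $E/\bq$ be an elliptic curve with split multiplicative reduction at $p$, and let $X_0$ be its minimal Weierstrass model. It has rational singularities, so b) holds for it. Rescaling the equation by $p$ gives a normal model $X$ with a cuspidal fibre at $p$, and
\[\zeta(X,s)=\zeta(X_0,s)(1-p^{-s})^{-1}.\]
By \eqref{chiW} the two models have the same $\chi'$. So b) fails for $X_W$, although it holds for $X_{Wr}$.

\subsubsection{Pseudo-rational schemes}
We do not know whether $c_X$ is bijective for all schemes with pseudo-rational singularities.

\section{Invariant cycles on singular schemes}\label{sing}

By Proposition \ref{weight}, the main point of Theorem \ref{B} is to extend (I), for the eigenvalue $1$, to the singular schemes in question.

\subsection{Weight zero classes in coherent cohomology}
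Let $V$ be proper over $\bq_p$, and let $B^i(V)$ be the $\bz$-cohomology of the topological space underlying the adic space $V^{ad}$. It agrees with that of the Berkovich space \cite[\S8]{Hu}. By Berkovich's theorem \cite[Thm.~1.1]{Ber}, $B^i(V)$ is finitely generated and the natural map
\begin{equation}\label{berk}
B^i(V)\otimes\bq_l\longrightarrow H^i(V_{\bar\bq_p},\bq_l)^{G_p}
\end{equation}
is bijective for every prime $l$. For $l=p$ we use only its injectivity.

\begin{lemma}\label{inj}
The map $B^i(V)\otimes\bq_p\to H^i(V^{ad},\co)=H^i(V,\co_V)$ is injective.
\end{lemma}

\begin{proof}
Compose it with the map to $H^i(V_{\bc_p,\mathrm{proet}},\hat\co)$. By the primitive comparison theorem for proper rigid spaces \cite[Thm.~3.17]{Sc}, this group is $H^i(V_{\bar\bq_p},\bq_p)\otimes\bc_p$. The composite is induced by $\bz\to\hat\co$, so it is given by \eqref{berk} and is injective.
\end{proof}

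For $P$ proper and flat, the unit maps $\bz/p^m\to\co_P/p^m$ induce a functorial ring homomorphism
\[\iota:H^*(P_{p,\et},\bq_p)\to H^*(P_\bq,\co)\otimes\bq_p.\]
It kills $e$, because $e$ comes from $P=S$.

\begin{lemma}\label{iota}
If $Y$ is regular, proper and flat, then $\iota$ is injective on the summand $H^i_h(Y_p,\bq)\otimes\bq_p$ of \eqref{padic}.
\end{lemma}

\begin{proof}
By \cite{dJ1} there is a regular alteration $Y'\to Y$ such that $(Y'_p)_{red}$ is a strict normal crossings divisor. Pull-back is injective on the $l$-adic cohomology of the generic fibres. By (I) and \eqref{fibre} it is therefore injective on $H^*_h(Y_p,\bq)$. So we may assume $Y=Y'$.

The \v Cech nerve of the irreducible components of $Y_p$ is then a regular hypercovering, and it also computes Zariski cohomology. Hence $H^i(Y_{p,Zar},\bz)\otimes\bq=H^i_h(Y_p,\bq)$. The reduction map $Y_{\bq_p}^{ad}\to Y_p$ induces
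\[\sigma:H^i(Y_{p,Zar},\bz)\to B^i(Y_{\bq_p}).\]
For $l\ne p$, its composite with \eqref{berk} is the specialization map. So $\sigma\otimes\bq$ is injective by (I) and \eqref{fibre}. On Zariski classes $\iota$ is induced by $\bz\to\co$, and thus equals $\sigma$ followed by the map of Lemma \ref{inj}.
\end{proof}

\subsection{A splitting criterion}
Let $X$ be normal, connected and proper. By a \emph{quasi-resolution} we mean a proper birational $g:Z\to X$, with $Z$ normal, for which there exist a connected $Y\in\R$ and a finite group $G$ such that $Y\to Z$ satisfies the hypotheses of \eqref{quot} and $Y/G\to Z$ is a universal homeomorphism.

Quasi-resolutions exist. By \cite[Cor.~5.15]{dJ2} there is a regular projective alteration $Y\to X$, with an action of a finite group $G$ over $X$, such that $K(Y)^G/K(X)$ is purely inseparable. Take for $Z$ the space $Y/G$ with structure sheaf $\co_{Y/G}\cap K(X)$.

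Given $p$, we work on the Zariski site of $X\otimes\bz_{(p)}$. The sheaves of $p$-typical Witt vectors are modules over $\bz[F]$, where $F$ is their Frobenius. Define $K$ by the triangle
\begin{equation}\label{tri}
W\co_X\to Rg_*W\co_Z\to K\to.
\end{equation}

\begin{prop}\label{crit}
Let $g$ be a quasi-resolution such that $\co_X\to Rg_*\co_Z$ is an isomorphism over $X_\bq$. Suppose that for every $p$ the triangle \eqref{tri} is split, in the derived category of sheaves of $\bz[F]$-modules, by a map $K\to Rg_*W\co_Z$ whose composite with $Rg_*W\co_Z\to Rg_*\co_Z$ is killed by a power of $p$. Then $H^i_h(X,\bq)=0$ for $i>0$.
\end{prop}

\begin{proof}
Let $\Phi(M)$ be the derived $p$-completion of the fibre of $F-1$ on $R\Gamma(X\otimes\bz_{(p)},M)$. We claim that the unit maps give
\[\Phi(W\co_X)=R\Gamma(X_{p,\et},\bz_p).\]
Filtering $W_n\co$ by copies of $\co$ shows that the completion of $R\Gamma(W\co_X)$ is $R\varprojlim_mR\Gamma(W(\co_X/p^m))$. For $m=1$ the fibre of $F-1$ is $R\Gamma(X_{p,\et},\bz_p)$, by Artin--Schreier--Witt theory. The fibre is independent of $m$, since $F$ kills the Witt vectors of any ideal $J$ with $J^2=pJ=0$. This proves the claim. The same holds for $Z$. In the flat case $\iota$ is induced by $W\co\to\co$.

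The splitting now shows that $g^*$ is injective on $H^i(X_{p,\et},\bq_p)$ and that
\[H^i(Z_{p,\et},\bq_p)=g^*H^i(X_{p,\et},\bq_p)\oplus N^i,\]
with $\iota(N^i)=0$ in the flat case. By \eqref{padic} and \eqref{quot} we obtain injections
\[H^i_h(X_p,\bq)\hookrightarrow H^i_h(Z_p,\bq)\hookrightarrow H^i_h(Y_p,\bq).\]
If $X$ has characteristic $p$, the last group vanishes for $i>0$ and we are done.

Let $X$ be flat, and let $a\in H^i_h(Z_p,\bq)\otimes\bq_p$. By \eqref{padic} we can write $a=g^*(a'+ea'')+n$, with $a',a''\in H^*_h(X_p,\bq)\otimes\bq_p$ and $n\in N^i$. Then $\iota(a-g^*a')=0$, so $a=g^*a'$ by Lemma \ref{iota}. Thus $H^i_h(X_p,\bq)\cong H^i_h(Z_p,\bq)$. For $l\ne p$ consider the square
\[\begin{CD}
H^i(X_{\bar\bof_p},\bq_l)^{(1)}@>>>\bigl(H^i(X_{\bar\bq},\bq_l)^{I_p}\bigr)^{(1)}\\
@VVV@VVV\\
H^i(Z_{\bar\bof_p},\bq_l)^{(1)}@>>>\bigl(H^i(Z_{\bar\bq},\bq_l)^{I_p}\bigr)^{(1)}.
\end{CD}\]
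The left arrow is bijective by \eqref{fibre}. The bottom arrow is bijective, as one sees by taking $G$-invariants in (I) for $Y$.

Since $H^i(X_\bq,\co)=H^i(Z_\bq,\co)$, Lemma \ref{inj} and \eqref{berk} show that $g^*$ is injective on $H^i(X_{\bar\bq},\bq_l)^{G_p}$. Frobenius is unipotent on the kernel of the right arrow, so this kernel is zero. Hence the top arrow is bijective, and $A^*_p(X)^{\Fr}=0$ by Proposition \ref{weight} ii).

Moreover $H^i(X_{\bar\bq},\bq_l)^{G_\bq}$ injects into $H^i(Y_{\bar\bq},\bq_l)^{G_\bq}$, which vanishes for $i>0$. We conclude by Proposition \ref{weight} i) and iii).
\end{proof}

\subsection{Splitting for $+$-rational schemes}
We use two theorems on absolute integral closures. In mixed characteristic they are due to Bhatt \cite[Thms.~5.1 and 3.1]{Bh2}. In characteristic $p$ they are in \cite{HH} and \cite{Bh1}.
\begin{itemize}
\item[(B1)] For $x\in X_p$ one has $H^j_x(\co_X^+)=0$ for $j<\dim\co_{X,x}$.
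\item[(B2)] For $g:Z\to X$ proper and birational with $Z$ integral, $p$ acts invertibly on the cone of $\co_X^+\to Rg_*\co_Z^+$.
\end{itemize}

\begin{lemma}\label{supp}
Let $M$ be an abelian sheaf with $H^j_x(M)=0$ for $x\in X_p$ and $j<\dim\co_{X,x}$. Let $L$ be a bounded complex such that each $\mathcal H^i(L)$ is supported on a closed subset of $X_p$ of codimension $\ge i+1$ in $X$. Then $\Hom(L,M[j])=0$ for $j\le0$.
\end{lemma}

\begin{proof}
Let $T\subset X_p$ be closed, and let $j$ be minimal with $\mathcal H^j_T(M)\ne0$. At a generic point $x$ of the support of a nonzero section we have $H^j_x(M)=H^0_x(\mathcal H^j_T(M))\neq0$. So $j\ge\operatorname{codim}T$. Hence $\operatorname{Ext}^j(\mathcal H^i(L),M)=0$ for $j\le i$, and the lemma follows by d\'evissage.
\end{proof}

\begin{prop}\label{plus}
If $X$ is $+$-rational, every quasi-resolution satisfies the hypotheses of Proposition \ref{crit}.
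\end{prop}

\begin{proof}
By (B1) and the definition of $+$-rationality, both $\co_X$ and $\co_X^+/\co_X$ satisfy the condition on $M$ in Lemma \ref{supp}. Hence so do their iterated extensions $W_n\co_X$ and $W_n\co_X^+/W_n\co_X$. In particular $X$ is Cohen--Macaulay at its closed points, and thus everywhere.

\emph{The generic fibre.} We adapt an argument of Smith \cite{Sm}. Let $h:\tilde X\to X$ be proper and birational, with $\tilde X$ normal and $\tilde X_\bq$ smooth. At a closed point $x$ of codimension $c$, (B2) shows that the injection $H^c_x(\co_X)\to H^c_x(\co_X^+)$ factors through $H^c_x(Rh_*\co_{\tilde X})$. By duality $h_*\omega_{\tilde X}\to\omega_X$ is surjective. So $X_\bq$ has rational singularities, by Kempf's criterion. The quotient singularities of $Z_\bq$ are also rational. Hence $\co_X\cong Rg_*\co_Z$ over $X_\bq$.

\emph{Supports.} Let $K_n$ be the cone of $W_n\co_X\to Rg_*W_n\co_Z$. Since $X$ is normal, $K_n$ and $K$ lie in degrees $\ge1$. For $i\ge1$ let $T_i$ be the set of points of $X_p$ over which the fibre of $g$ has dimension $\ge i$. It is closed of codimension $\ge i+1$ in $X$, because $g$ is birational.

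Let $U$ be an affine open disjoint from $T_i$. Then $H^j(g^{-1}U,\co)=0$ for $j\ge i$. So the groups $H^j(g^{-1}U,W_n\co)$ vanish for $j\ge i$, and have surjective transition maps for $j=i-1$. It follows that $\mathcal H^i(K_n)$ and $\mathcal H^i(K)$ are supported on $T_i$. Thus Lemma \ref{supp} applies to $L=K_n$ and to $L=K$. Moreover each $K_n$ is killed by a power of $p$.

\emph{Finite level.} We show that the extension class $\delta_n\in\Hom(K_n,W_n\co_X[1])$ vanishes. Consider the maps
\[\Hom(K_n,W_n\co_X[1])\to\Hom(K_n,W_n\co_X^+[1])\to\Hom(K_n,Rg_*W_n\co_Z^+[1]).\]
The first is injective, by Lemma \ref{supp} for $W_n\co_X^+/W_n\co_X$. The second is bijective, because $p$ is nilpotent on $K_n$ and, by (B2), invertible on the cone of $W_n\co_X^+\to Rg_*W_n\co_Z^+$. The composite kills $\delta_n$, since $W_n\co_X\to Rg_*W_n\co_Z^+$ factors through $Rg_*W_n\co_Z$. So $\delta_n=0$.

\emph{The limit.} We have $W\co_X=R\varprojlim W_n\co_X$. So Lemma \ref{supp} gives
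\[\Hom(K,W\co_X)=0,\qquad\Hom(K,W\co_X[1])=\varprojlim_n\Hom(K,W_n\co_X[1]).\]
The $n$-th component of the class of \eqref{tri} is the image of $\delta_n$. Hence \eqref{tri} splits as a triangle of abelian sheaves. By the exact sequence
\[\Hom(K,W\co_X)\to\Hom_{\bz[F]}(K,W\co_X[1])\to\Hom(K,W\co_X[1])\]
it also splits over $\bz[F]$.

Finally $\Hom(K,\co_X)=0$. So $\Hom(K,Rg_*\co_Z)$ injects into $\Hom(K,K_1)$, which is killed by a power of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The schemes in question are normal, so we must show that $H^i_h(X,\bq)=0$ for $i>0$. By \eqref{quot} this property passes to finite quotients. We may therefore assume that $X$ is connected, and is either $+$-rational or has rational singularities.

In the first case, apply Propositions \ref{plus} and \ref{crit}. In the second case, the resolution $g$ with $Rg_*\co_Y=\co_X$ is a quasi-resolution. It satisfies $Rg_*W_n\co_Y=W_n\co_X$ for all $n$, so $K=0$ and Proposition \ref{crit} applies again. The remaining assertions follow from Theorem \ref{A}.
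\end{proof}

\end{document}
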